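\documentclass[12pt,letterpaper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{\mathbf{D}_T}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Frequentist validity of Bayesian inference in linear regression\\ with structural breaks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks whether credible intervals for slope parameters can be trusted when a structural break is too small to be dated, so that the Bernstein--von Mises theorem does not apply. Our main result is that the posterior probability of the sign of a break is a valid $p$-value. If there is no break, a $1-\alpha$ credible interval for a change in coefficients excludes zero with probability at most $\alpha$. This holds in finite samples, for every design and every prior on the number and dates of the breaks, under a hierarchical prior on their size. With one break and the usual conjugate prior, the error of the sign test is controlled asymptotically, uniformly over absent, weak and strong breaks. Both results come from a sharp inequality: in any dimension, the log-ratio of two positive supersolutions of the Ornstein--Uhlenbeck equation is less dispersed than a logistic variable. The guarantee does not extend to magnitudes, whose worst-case coverage can be arbitrarily low. Prior mass on a break outside the sample restores uniform coverage for every linear combination of the slopes, at no asymptotic cost when the break is large.
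\end{abstract}

\section{Introduction}
A regression whose coefficients change at an unknown date takes the form
\begin{equation}\label{model}
y_t=\begin{cases}
w_t'\beta_w+z_t'\delta_1+\epsilon_t, & t\le\fl{\tau T},\\
w_t'\beta_w+z_t'\delta_2+\epsilon_t, & t>\fl{\tau T},
\end{cases}\qquad t=1,\dots,T.
\end{equation}
The data are informative about the break location $\tau$ only through the jump $\delta=\delta_2-\delta_1$. We call the break weak if $\sqrt T|\delta|$ stays bounded and strong if it diverges. Our subject is inference about the slopes when no lower bound on the jump is assumed.

\subsection{The classic literature}
Bai (1997) shows that, for a sufficiently strong break, the least-squares estimate of $\tau$ can be treated as the truth. For weak breaks this practice fails. If a scalar coefficient is allowed to break but in fact does not, the squared $t$-statistic for $\delta$ at the estimated date is the sup-Wald statistic. The conventional interval then excludes the true value with a limiting probability that tends to one as the candidate dates fill the sample (Andrews, 1993).

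The frequentist remedies recalibrate the test. The date is unidentified under the hypothesis of no break (Davies, 1977). The critical values of Andrews (1993) and Andrews and Ploberger (1994) therefore depend on which dates are searched, and in general designs they must be simulated (Hansen, 1996). Elliott and M\"uller (2014) treat the pre- and post-break values of a scalar parameter with one break. They determine a nearly optimal test numerically in the limit experiment. Andrews, Kitagawa and McCloskey (2021) give valid inference on a different target, the coefficient attached to the selected date.

\subsection{Bayesian perspective}
A Bayesian averages over the dates instead of selecting one. Shimizu (2022) proves a Bernstein--von Mises theorem for the slopes in \eqref{model} when the jump is fixed and nonzero, and proposes credible intervals as a robustness check. That theorem covers the case in which the check is unnecessary, because the two intervals then agree. The case for the check rests on simulations with small jumps. There, nominal 95\% intervals cover as little as 64\% of the time for least squares, but at least 94\% of the time for the posterior. We know of no theorem that gives the ordinary credible interval a frequentist guarantee in this regime.

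To see the difficulty, let $G(\tau)$ be the $t$-statistic for a break at date $\tau$. In large samples the posterior probability that the jump is negative is
\begin{equation}\label{psign}
p=\frac{\int\Phi(-G(\tau))\,e^{G(\tau)^2/2}\,\nu(d\tau)}{\int e^{G(\tau)^2/2}\,\nu(d\tau)},
\end{equation}
where $\nu$ reflects the prior, and $\Phi$ and $\phi$ denote the standard normal distribution function and density. This is an average of one-sided $p$-values with weights that strongly favor the most significant dates. One would expect it to suffer from data snooping. We prove that it never does: when there is no break,
\[
P(p\le u)\le u\qquad\text{for all }u<1/2,
\]
for every measure $\nu$ and every correlation function of the Gaussian process $G$. The bound is attained when there is a single date.

The underlying inequality is Theorem \ref{ThmDisp}. Theorem \ref{ThmFinite} turns it into a finite-sample guarantee for models with any number of breaks. Theorem \ref{ThmSign} shows that the procedure of Shimizu (2022), unmodified, gives uniformly valid inference on whether a coefficient changed and in which direction. Theorem \ref{ThmFail} shows that the same procedure is not uniformly valid for the size of the change, nor for the regime coefficients. Theorem \ref{ThmRepair} gives a prior that is valid for all of them.

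The closest earlier result is that of Casella and Berger (1987). For a scalar normal mean and a symmetric unimodal prior, they show that the posterior sign probability is at least the one-sided $p$-value whenever the latter is below $1/2$. That comparison holds sample by sample, and it is lost once the data choose among models. Gelman and Tuerlinckx (2000) study sign errors in normal hierarchical models. Banerjee, Castillo and Villers (2026) use posterior sign probabilities for multiple testing with the horseshoe prior. M\"uller and Norets (2016) obtain coverage in nonstandard problems by constructing a special prior for the problem at hand. Theorems \ref{ThmFinite} and \ref{ThmSign} require no such calibration.

Section \ref{secModel} fixes notation and assumptions. Section \ref{secFinite} contains the finite-sample theory, Section \ref{secAsy} the asymptotic theory under the conjugate prior, and Section \ref{secRepair} the modified prior. Section \ref{secConc} concludes. All proofs are in the Appendix.

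\section{The model and data generating process}\label{secModel}

\subsection{The model}
Put $x_t=(w_t',z_t')'\in\R^{d_x}$ and $\beta=(\beta_w',\delta_1')'$, and write $z_t=R'x_t\in\R^{d_z}$. Let $X$ have rows $x_t'$, and let $Z_\tau$ have rows $z_t'1\{t>\fl{\tau T}\}$. Then \eqref{model} reads
\begin{equation}\label{matrix}
Y=X\beta+Z_\tau\delta+\epsilon=\chi_\tau\gamma+\epsilon,\qquad \chi_\tau=(X,Z_\tau),\quad\gamma=(\beta',\delta')'.
\end{equation}
The least-squares estimator at date $\tau$ is $\hat\gamma(\tau)$, and $S_T(\tau)$ is its sum of squared residuals.

Posteriors $\Pi(\cdot\mid\D)$ given the data $\D$ are always computed from the likelihood with i.i.d.\ $N(0,\sigma^2)$ errors. For a scalar parameter $\psi$, the equal-tailed credible interval is
\[
C_\alpha(\psi)=\{v:\ \Pi(\psi\le v\mid\D)\ge\alpha/2\ \text{ and }\ \Pi(\psi\ge v\mid\D)\ge\alpha/2\}.
\]

\subsection{Data generating process}
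The finite-sample theory needs only spherically symmetric errors. For the asymptotic theory, the true slope $\gamma_0$ ranges over a compact set $\Gamma$. The true date $\tau_0$ ranges over $\HH=[\kappa,1-\kappa]$, where $\kappa\in(0,1/2)$. The jump $\delta_0$ may be zero or arbitrarily small.

\begin{assumption}\label{AsDGP}
The law of the sequence $(x_t,\epsilon_t)$ does not depend on $(\gamma_0,\tau_0)$. For some $\sigma_0^2>0$ and some positive definite $\Sigma$:
\begin{enumerate}[label=(\roman*)]
\item $T^{-1}\sum_{t\le T}\epsilon_t^2\to\sigma_0^2$ in probability;
\item $T^{-1/2}\sum_{t\le\fl{sT}}x_t\epsilon_t\Rightarrow\sigma_0\Sigma^{1/2}W(s)$ on $[0,1]$, where $W$ is a standard Brownian motion;
\item $T^{-1/2}\sum_{t\le\fl{sT}}(x_tx_t'-\Sigma)$ converges weakly to a process with continuous paths.
\end{enumerate}
\end{assumption}
For example, these conditions hold for i.i.d.\ data with $E|x_t|^4<\infty$, $Ex_tx_t'=\Sigma$, $E(\epsilon_t|x_t)=0$ and $E(\epsilon_t^2|x_t)=\sigma_0^2$.

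\section{Finite-sample theory under normal likelihood and hierarchical priors}\label{secFinite}

\subsection{A dispersion inequality}
Let $L=\Delta-y'\nabla$ be the Ornstein--Uhlenbeck operator on $\R^n$. We call $m:\R^n\to(0,\infty]$ a \emph{supersolution} if it is continuous, finite except possibly at the origin, and $C^2$ with $Lm\le m$ wherever it is finite.

\begin{theorem}[Logistic dispersion inequality]\label{ThmDisp}
Let $m_1,m_2$ be supersolutions, let $\xi\sim N(0,I_n)$, and put $\Lambda=\log\{m_1(\xi)/m_2(\xi)\}$. Then, for all $s\le t$,
\begin{equation}\label{disp}
P(\Lambda>t)\,P(\Lambda<s)\le e^{-(t-s)}\,P(\Lambda\le t)\,P(\Lambda\ge s).
\end{equation}
In particular, every supersolution $m$ satisfies
\begin{equation}\label{sym}
P\left(\frac{m(-\xi)}{m(\xi)+m(-\xi)}<u\right)\le u,\qquad 0<u\le1/2.
\end{equation}
\end{theorem}

Inequality \eqref{disp} says that any two quantiles of $\Lambda$ are at most as far apart as those of the standard logistic law. It is sharp for all $s$ and $t$. Indeed,
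\[
J(x)=\int_0^\infty e^{vx-v^2/2}\,dv=\frac{\Phi(x)}{\phi(x)}
\]
satisfies $J''-xJ'=J$, and $\log\{J(\xi_1)/J(-\xi_1)\}$ is exactly logistic.

The proof compares two evaluations of the angle between the sets $\{\Lambda>t\}$ and $\{\Lambda<s\}$ in the geometry of the resolvent $(1-L)^{-1}$. The maximum principle bounds its cosine from above by $e^{-(t-s)/2}$. Testing with gradients bounds it from below by the absolute correlation of the two indicator functions. The ingredients are classical: the use of positive supersolutions for spectral bounds (Barta, 1937) and the resolvent representation of covariances (see Helffer and Sj\"ostrand, 1994). Eldan and Lee (2018) prove a different dimension-free tail bound, for a single function smoothed by the Ornstein--Uhlenbeck semigroup.

\begin{cor}[Averaging over an arbitrary Gaussian process]\label{CorGP}
Let $G$ be a centered Gaussian process with unit variance and continuous paths on a compact interval. Let $\nu$ be a nonzero finite measure on that interval. Then $p$ in \eqref{psign} satisfies $P(p\le u)\le u$ for all $u\in(0,1/2)$.
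\end{cor}

\subsection{The posterior sign probability as a $p$-value}
We now enlarge \eqref{matrix} to
\[
Y=X\beta+Z_j\delta+\epsilon,\qquad \delta\in\R^{d_j},
\]
where $j$ ranges over a countable set and the $Z_j$ are arbitrary matrices. In the leading case $j$ is a set of break dates of any cardinality, and $\delta$ stacks the jumps. The index may also be a path of Markov regimes or a threshold. The parameter of interest is $\psi=c_j'\delta$ for given vectors $c_j$, some of which may be zero. Examples are the first jump of a coefficient and its total change between two given dates. All regressors are treated as fixed.

\begin{assumption}\label{AsPrior}
The prior is flat in $\beta$ and has density proportional to $\sigma^2$ in $\sigma$. The jumps are $\delta=\sigma s\zeta$, where $(j,\zeta,s)$ has a proper law that does not depend on $(\beta,\sigma)$, and
\begin{enumerate}[label=(\roman*)]
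\item given $j$, the vectors $\zeta$ and $-\zeta$ have the same law;
\item the scale $s>0$ is independent of $(j,\zeta)$ and has a nonincreasing density.
\end{enumerate}
\end{assumption}

The prior on $j$ is unrestricted, so it may be the prior on dates implied by Chib (1998), with a random number of breaks. Condition (ii) holds for the half-Cauchy, half-normal and uniform scale priors discussed by Gelman (2006). The shape $\zeta$ may be normal, or sparse, or may describe coefficients that follow a random walk. The prior on $\sigma$ gives up three degrees of freedom relative to the customary $1/\sigma$.

\begin{theorem}[Finite-sample validity with any number of breaks]\label{ThmFinite}
Suppose Assumption \ref{AsPrior} holds, $X$ has full column rank, and $T\ge d_x+4$. Let $Y=X\beta_0+\epsilon$, where $\epsilon$ is spherically symmetric and $P(\epsilon=0)=0$. Then the posterior is almost surely proper, and
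\[
P\big(\Pi(\psi\le0\mid\D)<u\big)\le u,\qquad 0<u\le1/2 .
\]
Consequently $P\big(0\in C_\alpha(\psi)\big)\ge1-\alpha$ for every $\alpha\in(0,1)$.
\end{theorem}

The search over break configurations can therefore be arbitrarily extensive, and no correction for it is needed. Condition (ii) cannot simply be dropped. Take one observation $\xi\sim N(\theta,1)$ and a symmetric prior density that is strictly increasing in $|\theta|$. For $\xi>0$, the posterior odds of $\theta>0$ equal the mean of $e^{2|\theta|\xi}$ under the posterior restricted to $\theta<0$. This exceeds its value under the flat prior, which already attains the bound.

\section{Uniform asymptotic theory under the conjugate prior}\label{secAsy}
We return to one break and to the prior of Shimizu (2022). Thus $\gamma|\sigma^2\sim N(\underline\mu,\sigma^2\underline H^{-1})$ and $\sigma^2\sim InvGamma(\underline a,\underline b)$. Independently, $\tau$ has a density $\pi$, which we take to be continuous and positive on $\HH$. We allow $\underline H$ to be singular, meaning that the prior is flat on its null space. The standard conjugate formulas are
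\begin{equation}\label{post}
\begin{gathered}
\Pi(d\tau\mid\D)\propto\det(\bar H_\tau)^{-1/2}\,\bar b_\tau^{-\bar a}\,\Pi(d\tau),\\
\gamma\mid\tau,\D\sim t\big(2\bar a,\bar\mu_\tau,(\bar b_\tau/\bar a)\bar H_\tau^{-1}\big),\qquad
\sigma^2\mid\tau,\D\sim InvGamma(\bar a,\bar b_\tau).
\end{gathered}
\end{equation}
Here $\bar H_\tau=\underline H+\chi_\tau'\chi_\tau$, and $\bar a-T/2$ is a constant. The quantities $\bar\mu_\tau$ and $2(\bar b_\tau-\underline b)$ are the minimizer and the minimum of $|Y-\chi_\tau\gamma|^2+(\gamma-\underline\mu)'\underline H(\gamma-\underline\mu)$.

\subsection{The sign of the jump}
\begin{theorem}[Uniform validity over all break sizes]\label{ThmSign}
Suppose Assumption \ref{AsDGP} holds, and let $c\in\R^{d_z}$ be nonzero. Then, for every $u\in(0,1/2)$,
\[
\limsup_{T\to\infty}\ \sup_{\gamma_0\in\Gamma:\ c'\delta_0\le0}\ \sup_{\tau_0\in\HH}\
P_{\gamma_0,\tau_0}\big(\Pi(c'\delta\le0\mid\D)\le u\big)\le u .
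\]
Hence the test that rejects $c'\delta_0=0$ when $0\notin C_\alpha(c'\delta)$ has asymptotic size at most $\alpha$. Its power tends to one along every sequence in $\Gamma\times\HH$ with $\sqrt T|c'\delta_0|\to\infty$.
\end{theorem}

The null hypothesis is composite. The remaining coefficients may be stable, break weakly or break strongly. So the date may or may not be identified, and the researcher need not know which. The conjugate prior does not satisfy Assumption \ref{AsPrior}. The proof instead conditions on the evidence about the other coefficients, which only changes the measure $\nu$ in \eqref{psign}. It is essential here that Corollary \ref{CorGP} holds for every $\nu$.

\subsection{The magnitude of the slopes}
For a linear combination $\psi=g'\gamma$ with $g=(g_\beta',g_\delta')'\ne0$, define
\begin{equation}\label{ctau}
c(\tau)=g_\delta-(1-\tau)R'g_\beta .
\end{equation}
This function vanishes identically exactly when $\psi$ involves only the stable coefficients $\beta_w$.

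\begin{theorem}[Failure of uniform coverage]\label{ThmFail}
Suppose Assumption \ref{AsDGP} holds, $d_z=1$, $\pi$ is uniform on $\HH$, and $\Gamma$ has an interior point with $\delta=0$. If $c(\cdot)\not\equiv0$, then for every $\alpha\in(0,1)$,
\[
\lim_{\kappa\to0}\ \limsup_{T\to\infty}\ \inf_{\Gamma\times\HH}P_{\gamma_0,\tau_0}\big(g'\gamma_0\in C_\alpha(g'\gamma)\big)=0 .
\]
\end{theorem}

This applies to $\delta_1$, $\delta_2$ and $\delta$. The failure comes from an undetected break near an end of the sample. The simulations in Shimizu (2022) use $\tau_0\in\{0.3,0.5\}$ and would not reveal it.

\begin{cor}[Non-conjugate priors]\label{CorNC}
Theorems \ref{ThmSign} and \ref{ThmFail} remain true if the prior density is multiplied by a bounded continuous function $q(\gamma,\sigma^2)\ge0$ that is positive on $\Gamma\times\{\sigma_0^2\}$.
\end{cor}

\section{An extension to priors with out-of-sample breaks}\label{secRepair}
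Koop and Potter (2009) argue, on grounds of prior elicitation, that a break should be allowed to fall outside the sample. We show that this idea also removes the failure in Theorem \ref{ThmFail}. Take the conjugate prior that is flat in $\beta$ and has $\delta|\sigma^2\sim N(0,\sigma^2\underline H_\delta^{-1})$, with $\underline H_\delta$ positive definite. Give each of $\tau=0$ and $\tau=1$ prior probability $\omega_T\in(0,1/3]$. Spread the rest over $\HH$ according to $\pi$.

\begin{theorem}[Uniform coverage for all slopes]\label{ThmRepair}
Suppose Assumption \ref{AsDGP} holds, $\alpha<1/2$, and $\lambda_T=\omega_TT^{d_z/2}\to\infty$. Then, for every $g\ne0$,
\[
\liminf_{T\to\infty}\ \inf_{\Gamma\times\HH}P_{\gamma_0,\tau_0}\big(g'\gamma_0\in C_\alpha(g'\gamma)\big)\ge1-\alpha .
\]
Along every sequence in $\Gamma\times\HH$ with $T|\delta_0|^2/\log\lambda_T\to\infty$, the endpoints of $C_\alpha(g'\gamma)$ are within $o_p(T^{-1/2})$ of those of the least-squares interval that uses the true date.
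\end{theorem}

A constant $\omega_T$ is allowed, and $\lambda_T$ may also diverge arbitrarily slowly. The posterior in effect classifies the break as weak or strong, much as the procedure of Andrews and Cheng (2012) does. This has a price. When the break is weak, intervals that involve a regime coefficient have a width set by the prior. For the sign of a jump, Theorem \ref{ThmSign} shows that this price need not be paid.

\section{Conclusion and future direction}\label{secConc}
The frequentist validity of Bayesian inference about a structural break does not depend on asymptotic normality of the posterior. Under the priors of Sections \ref{secFinite} and \ref{secAsy}, averaging over dates fully corrects for the search when the question is whether a coefficient changed. For the size of the change it does not, unless the prior is modified, for example by letting a regime go unobserved.

Several questions are left open. We have not proved Theorem \ref{ThmFinite} for several breaks under a normal prior with a fixed scale. Our uniform asymptotic results assume one break, a trimmed set of dates, and the homoscedastic limit in Assumption \ref{AsDGP}(ii). Finally, Corollary \ref{CorGP} uses nothing specific to time series, and it should apply to other models in which a nuisance parameter is unidentified under the null.

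\appendix
\section{Proof of Theorems and Corollaries}
The propositions stated in this appendix are proved in Appendix \ref{AppB}.

\subsection{Proof of Theorem \ref{ThmDisp}}
Write $\ip fh=E f(\xi)h(\xi)$, and let $\RR=(1-L)^{-1}$ on the corresponding space $L^2$. This operator multiplies Hermite polynomials of total degree $k$ by $1/(k+1)$, so it is compact and self-adjoint. It also equals $\int_0^\infty e^{-t}e^{tL}dt$, so it does not increase the supremum norm.

\begin{proposition}\label{PropAngle}
Let $m_1,m_2$ be supersolutions and $r>0$. Put $O_1=\{y\ne0:m_2<rm_1\}$ and $O_2=\{y\neq0:m_1<rm_2\}$. For all $h_1\in C_c^\infty(O_1)$ and $h_2\in C_c^\infty(O_2)$, of arbitrary sign,
\[
2\ip{h_1}{\RR h_2}\le r\big(\ip{h_1}{\RR h_1}+\ip{h_2}{\RR h_2}\big).
\]
\end{proposition}

Let $f,h\in C_c^\infty(\R^n)$ have Hermite components $f_{(k)},h_{(k)}$. Differentiation lowers the degree by one, and $\sum_i\ip{\partial_if_{(k)}}{\partial_ih_{(k)}}=k\ip{f_{(k)}}{h_{(k)}}$. Therefore
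\begin{equation}\label{cov}
\sum_{i=1}^n\ip{\partial_if}{\RR\,\partial_ih}=\sum_{k\ge1}\ip{f_{(k)}}{h_{(k)}}=\Cov\big(f(\xi),h(\xi)\big).
\end{equation}

Multiply $m_2$ by $e^{(s+t)/2}$ and put $r=e^{-(t-s)/2}$. Up to the origin, the events $\{\Lambda>t\}$ and $\{\Lambda<s\}$ are then $\{\xi\in O_1\}$ and $\{\xi\in O_2\}$. The two sets are open and disjoint. Call their probabilities $a$ and $b$.

Take $f_1\in C_c^\infty(O_1)$ and $f_2\in C_c^\infty(O_2)$. Apply Proposition \ref{PropAngle} with $h_1=\partial_if_1$ and $h_2=-\partial_if_2$, sum over $i$, and use \eqref{cov}. Since $f_1f_2=0$, we get
\[
2\,Ef_1\,Ef_2=-2\Cov(f_1,f_2)\le r\,(\Var f_1+\Var f_2).
\]
Replacing $(f_1,f_2)$ by $(\eta f_1,f_2/\eta)$ and minimizing over $\eta>0$ gives $Ef_1Ef_2\le r(\Var f_1\Var f_2)^{1/2}$. Now let $f_1$ and $f_2$ increase to the indicators of $O_1$ and $O_2$. Then $ab\le r\{a(1-a)b(1-b)\}^{1/2}$, so $ab\le r^2(1-a)(1-b)$. This is \eqref{disp}.

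For \eqref{sym}, take $m_1=m$, $m_2(y)=m(-y)$ and $t=-s=\log\{(1-u)/u\}$. By symmetry $a=b$, so $a\le e^{-t}(1-a)$. That is, $a\le u$. \qed

\subsection{Proof of Corollary \ref{CorGP}}
First let $\nu$ have finitely many atoms $\tau_i$, with masses $\nu_i$. Write $G(\tau_i)=a_i'\xi$ with unit vectors $a_i$, and put $m(y)=\sum_i\nu_iJ(a_i'y)$. Then $Lm=m$. Since $J(x)+J(-x)=1/\phi(x)$, we have $p=m(-\xi)/\{m(\xi)+m(-\xi)\}$. Thus \eqref{sym} gives $P(p<u)\le u$.

A general $\nu$ is a weak limit of finitely supported measures. By continuity of the paths, the corresponding values of $p$ converge almost surely. Fatou's lemma again gives $P(p<u)\le u$. Finally, $P(p\le u)\le P(p<u')\le u'$ for all $u'\in(u,1/2)$. \qed

\subsection{Proof of Theorem \ref{ThmFinite}}
Let $n=T-d_x$. Let the columns of $X_\perp$ be an orthonormal basis of the orthogonal complement of the columns of $X$. Put $y=X_\perp'Y$ and $e=y/|y|$. Under the stated data generating process, $e$ is uniform on the unit sphere, so it has the law of $\xi/|\xi|$.

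Let $f$ be the density of $s$. Define a measure $\rho$ on $\R^n$ by
\[
\rho(dv)=E\Big[\big(1\{c_j'\zeta>0\}+\tfrac121\{c_j'\zeta=0\}\big)\,1\{X_\perp'Z_j\zeta\in dv\}\Big],
\]
where the expectation is under the prior. Put
\begin{equation}\label{mix}
\ell(x)=\iint e^{sv'x-s^2|v|^2/2}f(s)\,ds\,\rho(dv),\qquad
\bar\ell(e)=\int_0^\infty\ell(re)\,r^{n-4}e^{-r^2/2}\,dr .
\end{equation}

Integrating out $\beta$ leaves a likelihood proportional to $\sigma^{-n}\exp(-|y/\sigma-sX_\perp'Z_j\zeta|^2/2)$. Integrate it against the prior and substitute $r=|y|/\sigma$. The mass of $\{\psi>0\}$ plus half the mass of $\{\psi=0\}$ is then $|y|^{3-n}\bar\ell(e)$. By Assumption \ref{AsPrior}(i), the remaining mass is $|y|^{3-n}\bar\ell(-e)$.

In polar coordinates, $E\bar\ell(e)$ is a constant multiple of
\[
E|\xi|^{-3}\ell(\xi)=\iint E|\xi+sv|^{-3}f(s)\,ds\,\rho(dv).
\]
This is finite because $n\ge4$. Hence the posterior is almost surely proper, and
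\begin{equation}\label{lower}
\Pi(\psi\le0\mid\D)\ge\frac{\bar\ell(-e)}{\bar\ell(e)+\bar\ell(-e)} .
\end{equation}

\begin{proposition}\label{PropSuper}
Let $n\ge4$. Suppose that in \eqref{mix} $\rho$ is a nonzero finite measure with bounded support, and $f\ge0$ is nonzero, integrable and nonincreasing with bounded support. Then $m(x)=\bar\ell(x/|x|)/|x|$, with $m(0)=\infty$, is a supersolution.
\end{proposition}

Restrict the integral defining $\ell$ to $s\le k$ and $|v|\le k$, with $k$ large. By Proposition \ref{PropSuper} and \eqref{sym}, the resulting ratio in \eqref{lower} is below $u$ with probability at most $u$. As $k\to\infty$, it converges almost surely to the unrestricted ratio by monotone convergence. Fatou's lemma gives the first claim. Applying it to $\psi$ and $-\psi$ with $u=\alpha/2$ gives the second. \qed

\subsection{Proof of Theorem \ref{ThmSign}}
Uniform statements follow once they are proved along all sequences of true values $(\gamma_T,\tau_T)\in\Gamma\times\HH$. Put $d_T=\sqrt T\delta_T$. Passing to subsequences, we assume from now on that $\gamma_T$ converges, that $\tau_T\to\tau_*$, and that either $d_T\to d$ or $|d_T|\to\infty$.

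Let $Q=R'\Sigma R$, $k(\tau,\tau')=\min(\tau,\tau')-\tau\tau'$ and $k(\tau)=k(\tau,\tau)$. Let $B$ be a standard $d_z$-dimensional Brownian bridge, and let $A\sim N(0,\sigma_0^2\Sigma^{-1})$ be independent of it. For $g\ne0$, with $c(\tau)$ as in \eqref{ctau}, define
\begin{align*}
G(\tau)&=k(\tau)^{-1/2}\big\{B(\tau)+k(\tau,\tau_*)Q^{1/2}d/\sigma_0\big\},\\
w(\tau)&=\pi(\tau)\,k(\tau)^{-d_z/2}\,e^{|G(\tau)|^2/2},\\
U(\tau)&=g_\beta'A+\sigma_0k(\tau)^{-1/2}c(\tau)'Q^{-1/2}G(\tau)-c(\tau_*)'d,\\
\varsigma^2(\tau)&=\sigma_0^2\big\{g_\beta'\Sigma^{-1}g_\beta+c(\tau)'Q^{-1}c(\tau)/k(\tau)\big\}.
\end{align*}

\begin{proposition}\label{PropLimit}
Suppose Assumption \ref{AsDGP} holds and the prior is that of Section \ref{secAsy}. Let $F_T(v)=\Pi(\sqrt T g'(\gamma-\gamma_T)\le v\mid\D)$ and $U_T(\tau)=\sqrt Tg'(\hat\gamma(\tau)-\gamma_T)$.
\begin{enumerate}[label=(\alph*)]
\item If $d_T\to d$ and $v_T\to v$, then
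\[
F_T(v_T)\Rightarrow F(v)=\frac{\int_\HH\Phi\big(\{v-U(\tau)\}/\varsigma(\tau)\big)w(\tau)\,d\tau}{\int_\HH w(\tau)\,d\tau}.
\]
\item If $|d_T|\to\infty$, then $U_T(\tau_T)\Rightarrow N(0,\varsigma^2(\tau_*))$ and
\[
\sup_v\big|F_T(v)-\Phi\big(\{v-U_T(\tau_T)\}/\varsigma(\tau_*)\big)\big|=o_p(1).
\]
In particular $F_T(0)$ is asymptotically uniform on $(0,1)$.
\end{enumerate}
In both cases the posterior of $(\gamma,\sigma^2)$ concentrates at $(\lim\gamma_T,\sigma_0^2)$.
\end{proposition}

Part (a) is the usual weak-break limit, as in Elliott and M\"uller (2014). Part (b) is a version, for drifting parameters, of the theorem of Shimizu (2022). Both serve here as auxiliary steps.

Take $g=(0',c')'$ and suppose $c'\delta_T\le0$. Then $\Pi(c'\delta\le0\mid\D)=F_T(-c'd_T)$. If $|d_T|\to\infty$, this is at least $F_T(0)$, and part (b) gives the bound.

Suppose $d_T\to d$. Let $e=Q^{-1/2}c/|Q^{-1/2}c|$, $G_1=e'G$ and $G_\perp=G-eG_1$. The processes $G_1$ and $G_\perp$ are independent. Put
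\[
\nu(d\tau)=\pi(\tau)k(\tau)^{-d_z/2}e^{|G_\perp(\tau)|^2/2}d\tau.
\]
By part (a), $F_T(-c'd_T)$ converges in distribution to
\[
p=\frac{\int\Phi(-G_1)e^{G_1^2/2}d\nu}{\int e^{G_1^2/2}d\nu}
=\frac{\int J(-G_1)\,d\nu}{\int J(G_1)\,d\nu+\int J(-G_1)\,d\nu}.
\]
The mean of $G_1(\tau)$ is a positive multiple of $c'd\le0$. Because $J$ is increasing, removing this mean can only decrease $p$. Corollary \ref{CorGP}, applied conditionally on $G_\perp$, therefore gives $P(p\le u)\le u$. The portmanteau theorem for the closed set $[0,u]$ yields the bound.

The statement on size follows by using $c$ and $-c$ with $u=\alpha/2$. If $c'd_T\to\pm\infty$, part (b) shows that $F_T(-c'd_T)$ tends to $0$ or $1$. This proves the statement on power. \qed

\subsection{Proof of Theorem \ref{ThmFail}}
Since $c(\cdot)$ is affine and not identically zero, $c(0)\ne0$ or $c(1)\ne0$. Take $\tau_T=\tau_*=\kappa$ in the first case and $1-\kappa$ otherwise. Let $\beta_T$ be the value of $\beta$ at the given interior point of $\Gamma$, and let $\delta_T=d/\sqrt T$ with $d=\kappa^{-1/4}$. By Proposition \ref{PropLimit}(a), the upper limit of the coverage is at most $P(\alpha/2\le F(0)\le1-\alpha/2)$.

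Given $G$, let $\Psi_\kappa$ be the distribution function of the mixture of the laws
\[
N\big(\sigma_0k(\tau)^{-1/2}Q^{-1/2}c(\tau)G(\tau),\ \varsigma^2(\tau)\big),\qquad\tau\in\HH,
\]
with weights proportional to $k(\tau)^{-1/2}e^{G(\tau)^2/2}$. Then $F(0)=\Psi_\kappa(c(\tau_*)d-g_\beta'A)$.

The drift $k(\cdot,\tau_*)Q^{1/2}d/\sigma_0$ added to $B$ has squared Cameron--Martin norm $Qd^2\kappa(1-\kappa)/\sigma_0^2$, which tends to zero with $\kappa$. Up to a vanishing error in total variation, we may thus compute $\Psi_\kappa$ from $G=B/\sqrt k$. By the law of the iterated logarithm, $e^{G^2/2}\le C\{\log(1/k)\}^2$ on $(0,1)$ for a finite random $C$. The weights are then integrable on $(0,1)$, so $\Psi_\kappa$ converges uniformly, almost surely, to a proper distribution function. Since $|c(\tau_*)d|\to\infty$, we conclude that $\min\{F(0),1-F(0)\}\to0$ in probability. \qed

\subsection{Proof of Corollary \ref{CorNC}}
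The new posterior has density $q/\int q\,d\Pi(\cdot\mid\D)$ with respect to the conjugate one. By the last statement of Proposition \ref{PropLimit}, the total variation distance between the two is $o_p(1)$. Hence (a) and (b) hold for the new posterior, and the two preceding proofs use nothing else. \qed

\subsection{Proof of Theorem \ref{ThmRepair}}
Let $W_T=\Pi(\tau\in\{0,1\}\mid\D)$. Let $p_T^{out}$ and $p_T^{in}$ be the posterior probabilities of $\{g'\gamma\le g'\gamma_T\}$ given $\tau\in\{0,1\}$ and given $\tau\in\HH$. The posterior of $g'\gamma$ is continuous, so the interval covers exactly when
\[
p_T=W_Tp_T^{out}+(1-W_T)p_T^{in}\in[\alpha/2,1-\alpha/2].
\]
Given $\tau\in\HH$, the posterior is the one in Proposition \ref{PropLimit}. Thus $p_T^{in}=F_T(0)$.

\begin{proposition}\label{PropOut}
Under the conditions of Theorem \ref{ThmRepair}:
\begin{enumerate}[label=(\alph*)]
\item $W_T=1-o_p(1)$ if $d_T\to d$, and $W_T=o_p(1)$ if $|d_T|^2/\log\lambda_T\to\infty$.
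\item If $\delta_T\to0$ and $c(\cdot)\not\equiv0$, then $1/4-o_p(1)\le p_T^{out}\le3/4+o_p(1)$.
\item If $\delta_T\to0$ and $c(\cdot)\equiv0$, then $p_T^{out}$ is asymptotically uniform and $p_T^{in}-p_T^{out}=o_p(1)$.
\end{enumerate}
\end{proposition}

If $|d_T|^2/\log\lambda_T\to\infty$, part (a) and Proposition \ref{PropLimit}(b) show that the endpoints are
\[
g'\hat\gamma(\tau_T)\pm T^{-1/2}\varsigma(\tau_*)\Phi^{-1}(1-\alpha/2)+o_p(T^{-1/2}).
\]
The coverage then tends to $1-\alpha$. This proves the second claim. It also settles the case $\lim\delta_T\ne0$, because $\log\lambda_T=O(\log T)$.

Now let $\delta_T\to0$. If $c(\cdot)\equiv0$, then $p_T$ is asymptotically uniform by (c). Otherwise (b) and $\alpha<1/2$ put $p_T^{out}$ in a fixed compact subset of $(\alpha/2,1-\alpha/2)$ with probability tending to one. If $d_T\to d$, the coverage tends to one by (a). If $|d_T|\to\infty$, then $p_T^{in}\in[\alpha/2,1-\alpha/2]$ with probability tending to $1-\alpha$. When $p_T^{in}$ and $p_T^{out}$ both lie in this interval, so does $p_T$. \qed

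\section{Proof of Propositions}\label{AppB}

\subsection{Proof of Proposition \ref{PropAngle}}
Choose $\varphi_i\in C_c^\infty(O_i)$ equal to one on the support of $h_i$. Add $\eta(2n+1+|y|^2)$ to both $m_1$ and $m_2$. For small $\eta>0$, compactness ensures that we still have
\begin{equation}\label{strict}
m_2<rm_1\ \text{ on the support of }\varphi_1,\qquad m_1<rm_2\ \text{ on the support of }\varphi_2 .
\end{equation}
Since $(1-L)(2n+1+|y|^2)=1+3|y|^2$, we now have $(1-L)m_i>0$ wherever $m_i$ is finite. Also $m_i(y)\to\infty$ as $|y|\to\infty$.

Consider the compact self-adjoint operator on $L^2\times L^2$ given by
\[
\mathcal K(f_1,f_2)=\big(\varphi_1\RR(\varphi_2f_2-r\varphi_1f_1),\ \varphi_2\RR(\varphi_1f_1-r\varphi_2f_2)\big).
\]
Its quadratic form at $(h_1,h_2)$ is $2\ip{h_1}{\RR h_2}-r\ip{h_1}{\RR h_1}-r\ip{h_2}{\RR h_2}$. If the proposition fails, $\mathcal K$ therefore has an eigenvalue $\lambda>0$, with a real eigenvector $(f_1,f_2)\neq0$.

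Put $v_i=\RR(\varphi_if_i)$. Then $\lambda f_1=\varphi_1(v_2-rv_1)$ and $\lambda f_2=\varphi_2(v_1-rv_2)$. So $(v_1,v_2)\ne0$ and, in the sense of distributions,
\begin{equation}\label{system}
(1-L)v_1=\lambda^{-1}\varphi_1^2(v_2-rv_1),\qquad(1-L)v_2=\lambda^{-1}\varphi_2^2(v_1-rv_2).
\end{equation}
Interior elliptic regularity, applied repeatedly, shows that $v_1$ and $v_2$ are smooth. Hence $\varphi_if_i\in C_c^\infty$, and $v_1,v_2$ are bounded.

The functions $|v_i|/m_i$ are continuous. They vanish at infinity, and also at the origin if $m_i$ is infinite there. Thus $\vartheta=\max_i\sup_y|v_i(y)|/m_i(y)$ is positive and attained. By exchanging the indices and changing the sign of the eigenvector if necessary, we may assume that $v_1(y_0)=\vartheta m_1(y_0)$ at some $y_0$ where $m_1$ is finite.

The function $\vartheta m_1-v_1$ is nonnegative and vanishes at $y_0$. There its gradient is zero and its Laplacian is nonnegative. It follows that
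\[
(1-L)v_1(y_0)\ge\vartheta\,(1-L)m_1(y_0)>0 .
\]
By \eqref{system}, $\varphi_1(y_0)\ne0$ and $v_2(y_0)>rv_1(y_0)$. By \eqref{strict},
\[
v_2(y_0)>r\vartheta m_1(y_0)>\vartheta m_2(y_0),
\]
which contradicts the definition of $\vartheta$. \qed

\subsection{Proof of Proposition \ref{PropSuper}}
Because the supports are bounded, $\ell$ is smooth and positive, and its derivatives grow at most exponentially. This justifies differentiating under the integrals below.

The function $E_s(x)=e^{sv'x-s^2|v|^2/2}$ satisfies $LE_s=-s\,\partial_sE_s$. Integration by parts gives
\[
L\int_0^bE_s\,ds=\int_0^bE_s\,ds-bE_b\le\int_0^bE_s\,ds .
\]
Almost everywhere, a nonincreasing $f$ is a positive mixture of the indicators of intervals $(0,b]$. Hence $L\ell\le\ell$.

In polar coordinates $L=L_r+r^{-2}\Delta_S$. Here $\Delta_S$ is the Laplacian of the unit sphere, $L_r=\varrho^{-1}\partial_r(\varrho\,\partial_r)$, and $\varrho(r)=r^{n-1}e^{-r^2/2}$. Direct computation gives
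\[
L_rr^{-1}=r^{-1}-(n-3)r^{-3}.
\]
Since $\bar\ell=\int r^{-3}\ell\,\varrho\,dr$, we obtain
\[
\Delta_S\bar\ell=\int_0^\infty r^{-1}(L\ell-L_r\ell)\,\varrho\,dr\le\int_0^\infty\big(r^{-1}-L_rr^{-1}\big)\,\ell\,\varrho\,dr=(n-3)\bar\ell .
\]
We integrated by parts twice. The boundary terms at zero are $O(r^{n-3})$ and vanish because $n\ge4$. Therefore
\[
Lm=\bar\ell\,L_rr^{-1}+r^{-3}\Delta_S\bar\ell\le r^{-1}\bar\ell=m
\]
away from the origin. Finally, $\bar\ell$ is continuous and positive on the sphere, so $m(x)\to\infty$ as $x\to0$. \qed

\subsection{Proof of Proposition \ref{PropLimit}}
\emph{Expansions.} Call a sequence of random functions on $\HH$ or $\HH^2$ \emph{regular} if it is bounded in probability in the supremum norm and asymptotically equicontinuous. By Assumption \ref{AsDGP}(iii),
\[
\Sigma_T(\tau)=T^{-1}\sum_{t>\fl{\tau T}}x_tx_t'=(1-\tau)\Sigma+T^{-1/2}\times\text{regular},
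\]
and $\Sigma_T(0)=\Sigma+O_p(T^{-1/2})$. By Taylor's theorem, smooth functions of these matrices have expansions of the same form. With $M=I-X(X'X)^{-1}X'$, this applies to
\begin{align*}
K_T(\tau,\tau')&=T^{-1}Z_\tau'MZ_{\tau'}=k(\tau,\tau')Q+T^{-1/2}\times\text{regular},\\
c_T(\tau)&=g_\delta-R'\Sigma_T(\tau)\Sigma_T(0)^{-1}g_\beta=c(\tau)+T^{-1/2}\times\text{regular}.
\end{align*}
By Assumption \ref{AsDGP}(ii), jointly,
\[
A_T=\sqrt T(X'X)^{-1}X'\epsilon\Rightarrow A,\qquad B_T(\tau)=T^{-1/2}Z_\tau'M\epsilon\Rightarrow\sigma_0Q^{1/2}B(\tau).
\]
Partitioned regression gives the identities
\begin{align}
\sqrt T\hat\delta(\tau)&=K_T(\tau,\tau)^{-1}\{K_T(\tau,\tau_T)d_T+B_T(\tau)\},\label{dhat}\\
U_T(\tau)&=g_\beta'A_T+c_T(\tau)'\sqrt T\hat\delta(\tau)-c_T(\tau_T)'d_T,\label{UT}\\
S_T(\tau)&=Y'MY-V_T(\tau),\qquad V_T(\tau)=T\hat\delta(\tau)'K_T(\tau,\tau)\hat\delta(\tau),\label{VT}\\
Tg'(\chi_\tau'\chi_\tau)^{-1}g&=g_\beta'\Sigma_T(0)^{-1}g_\beta+c_T(\tau)'K_T(\tau,\tau)^{-1}c_T(\tau).\nonumber
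\end{align}

All remainders below are uniform in $\tau\in\HH$. As $\Gamma$ is bounded, $\hat\gamma(\tau)=O_p(1)$. Hence $\bar\mu_\tau=\hat\gamma(\tau)+O_p(T^{-1})$ and
\begin{equation}\label{bbar}
2\bar b_\tau=2\underline b+S_T(\tau)+(\hat\gamma(\tau)-\underline\mu)'\underline H(\hat\gamma(\tau)-\underline\mu)+O_p(T^{-1}).
\end{equation}
In particular, for some constant $C$, $\bar b_\tau\le CT$ with probability tending to one. Moreover, $\det(\bar H_\tau/T)\to k(\tau)^{d_z}\det\Sigma\det Q$. By \eqref{post}, the posterior of $\sqrt Tg'(\gamma-\gamma_T)$ given $\tau$ is a $t$ law with $2\bar a$ degrees of freedom. It has
\begin{equation}\label{cond}
\text{center }U_T(\tau)+o_p(1)\quad\text{and squared scale }\ (\bar b_\tau/\bar a)\{\varsigma^2(\tau)/\sigma_0^2+o_p(1)\}.
\end{equation}

\emph{Part (a).} By \eqref{dhat}--\eqref{VT}, $(U_T,V_T)\Rightarrow(U,\sigma_0^2|G|^2)$ uniformly on $\HH$. Also $\hat\gamma(\tau)-\gamma_T=o_p(1)$ and $Y'MY/T\to\sigma_0^2$. Thus \eqref{bbar} gives $\bar b_\tau/\bar a=\sigma_0^2+o_p(1)$. It also shows that, up to a term free of $\tau$,
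\[
-\bar a\log\bar b_\tau=V_T(\tau)/(2\sigma_0^2)+o_p(1).
\]
The claim follows from \eqref{post}, \eqref{cond} and the continuous mapping theorem.

\emph{Part (b).} Write $\theta=|d_T|$, and note that $\theta/\sqrt T$ is bounded. By \eqref{dhat} and \eqref{VT},
\begin{align*}
S_T(\tau)-S_T(\tau_T)={}&d_T'\big\{K_T(\tau_T,\tau_T)-K_T(\tau_T,\tau)K_T(\tau,\tau)^{-1}K_T(\tau,\tau_T)\big\}d_T\\
&+2d_T'\big\{B_T(\tau_T)-K_T(\tau_T,\tau)K_T(\tau,\tau)^{-1}B_T(\tau)\big\}+O_p(1).
\end{align*}
Both braces vanish at $\tau=\tau_T$. The second is regular. The first equals $D(\tau)Q+T^{-1/2}\times\text{regular}$, where $D(\tau)=k(\tau_T)-k(\tau,\tau_T)^2/k(\tau)$. This function equals $(\tau_T-\tau)(1-\tau_T)/(1-\tau)$ for $\tau\le\tau_T$, and $(\tau-\tau_T)\tau_T/\tau$ otherwise. So $\kappa|\tau-\tau_T|\le D(\tau)\le|\tau-\tau_T|$. With \eqref{bbar}, we obtain
\[
2(\bar b_\tau-\bar b_{\tau_T})=D(\tau)\,d_T'Qd_T+\theta\,\varrho_T(\tau)+O_p(1),
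\]
where $\varrho_T$ is regular and $\varrho_T(\tau_T)=0$.

Fix $\eta>0$, and let $c_1,c_2,c_3$ denote positive constants. The last display is
\begin{itemize}
\item at least $c_1\theta^{3/2}-O_p(\theta)$ for $|\tau-\tau_T|\ge\theta^{-1/2}$;
\item at least $c_1\eta\theta-o_p(\theta)$ for $\eta/\theta\le|\tau-\tau_T|\le\theta^{-1/2}$;
\item $o_p(\theta)$ for $|\tau-\tau_T|\le\theta^{-2}$.
\end{itemize}
Consequently, with probability tending to one,
\[
(\bar b_\tau/\bar b_{\tau'})^{-\bar a}\le(1+c_2\eta\theta/T)^{-\bar a}\le e^{-c_3\eta\theta}
\]
whenever $|\tau-\tau_T|\ge\eta/\theta$ and $|\tau'-\tau_T|\le\theta^{-2}$. The set of such $\tau'$ has prior probability of order $\theta^{-2}$, and ratios of the determinants in \eqref{post} are bounded in probability. Therefore
\[
\Pi(|\tau-\tau_T|\ge\eta/\theta\mid\D)=O_p(\theta^2e^{-c_3\eta\theta})=o_p(1).
\]

On $|\tau-\tau_T|\le\eta/\theta$ we have $\bar b_\tau=\bar b_{\tau_T}+O_p(\theta)$. Since $S_T(\tau_T)/T\to\sigma_0^2$, it follows that $\bar b_\tau/\bar a=\sigma_0^2+o_p(1)$ there. In \eqref{UT}, the coefficient of $d_T$ is
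\[
c_T(\tau)'K_T(\tau,\tau)^{-1}K_T(\tau,\tau_T)-c_T(\tau_T)'.
\]
This is a deterministic Lipschitz function plus $T^{-1/2}\times\text{regular}$, and both parts vanish at $\tau_T$. The other terms of \eqref{UT} are regular. Thus $|U_T(\tau)-U_T(\tau_T)|\le C\eta+o_p(1)$ on this set. As $\eta$ is arbitrary, \eqref{cond} gives the approximation of $F_T$. Finally,
\[
U_T(\tau_T)=g_\beta'A_T+c_T(\tau_T)'K_T(\tau_T,\tau_T)^{-1}B_T(\tau_T)\Rightarrow N(0,\varsigma^2(\tau_*)).
\]

In both cases, concentration of $\gamma$ follows by letting $g$ run over the coordinate vectors. Concentration of $\sigma^2$ follows from \eqref{post}, because $\bar b_\tau/\bar a\to\sigma_0^2$ on a set of dates whose posterior probability tends to one. \qed

\subsection{Proof of Proposition \ref{PropOut}}
We keep the notation of the preceding proof. Formula \eqref{post} also holds at $\tau\in\{0,1\}$, where $MZ_\tau=0$. For the present prior,
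\[
\det\bar H_\tau=\det(X'X)\det\big(\underline H_\delta+TK_T(\tau,\tau)\big),\qquad 2\bar b_0=2\bar b_1=2\underline b+Y'MY .
\]
In particular, the two atoms have equal posterior probability.

(a) By \eqref{bbar}, $2(\bar b_1-\bar b_\tau)=V_T(\tau)+O_p(1)$ uniformly on $\HH$. By \eqref{post},
\[
\frac{1-W_T}{W_T}=\lambda_T^{-1}\int_\HH C_T(\tau)\,(\bar b_1/\bar b_\tau)^{\bar a}\,\pi(\tau)\,d\tau ,
\]
where $C_T$ lies between two positive constants with probability tending to one. If $d_T\to d$, the integrand is uniformly $O_p(1)$, so the odds tend to zero. If $\theta\to\infty$, then \eqref{dhat} and $k(\tau,\tau_T)\ge\kappa^2$ give $\inf_\HH V_T\ge c_1\theta^2$ with probability tending to one. Since also $\bar b_1\le CT$ with probability tending to one, we get
\[
(\bar b_1/\bar b_\tau)^{\bar a}\ge\exp\{\bar a(\bar b_1-\bar b_\tau)/\bar b_1\}\ge e^{c_2\theta^2}.
\]
The odds therefore diverge when $\theta^2/\log\lambda_T\to\infty$.

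(b) For $\tau\in\{0,1\}$, the likelihood depends on $\gamma$ only through $\tilde\beta=\beta+(1-\tau)R\delta$, and $g'\gamma=g_\beta'\tilde\beta+c(\tau)'\delta$. Given $\sigma^2$, the jump keeps its prior law and is independent of $\tilde\beta$. Thus the posterior of $g'(\gamma-\gamma_T)$ given $\tau$ is a $t$ law with center and squared scale
\begin{equation}\label{atom}
T^{-1/2}g_\beta'A_T-c_T(\tau_T)'\delta_T,\qquad
(\bar b_1/\bar a)\big\{g_\beta'(X'X)^{-1}g_\beta+c(\tau)'\underline H_\delta^{-1}c(\tau)\big\}.
\end{equation}
If $\delta_T\to0$, the center tends to zero and $\bar b_1/\bar a\to\sigma_0^2$. At least one atom has $c(\tau)\ne0$. Given that atom, the probability of $\{g'\gamma\le g'\gamma_T\}$ tends to $1/2$. The atoms have equal weight, which proves (b).

(c) Now $\sup_\HH|c_T|=O_p(T^{-1/2})$, and $\varsigma^2=\sigma_0^2g_\beta'\Sigma^{-1}g_\beta$ does not depend on $\tau$. As $\delta_T\to0$, \eqref{dhat} gives $\sup_\HH|\hat\delta|=o_p(1)$. Hence $U_T(\tau)=g_\beta'A_T+o_p(1)$ and $\bar b_\tau/\bar a=\sigma_0^2+o_p(1)$, uniformly on $\HH$. By \eqref{cond} and \eqref{atom}, both $p_T^{in}$ and $p_T^{out}$ equal $\Phi(-g_\beta'A_T/\varsigma)+o_p(1)$. This variable is asymptotically uniform. \qed

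\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andrews, D. W. K. (1993). Tests for parameter instability and structural change with unknown change point. \emph{Econometrica}, 61, 821--856.
\item Andrews, D. W. K., and Cheng, X. (2012). Estimation and inference with weak, semi-strong, and strong identification. \emph{Econometrica}, 80, 2153--2211.
\item Andrews, D. W. K., and Ploberger, W. (1994). Optimal tests when a nuisance parameter is present only under the alternative. \emph{Econometrica}, 62, 1383--1414.
\item Andrews, I., Kitagawa, T., and McCloskey, A. (2021). Inference after estimation of breaks. \emph{Journal of Econometrics}, 224, 39--59.
\item Bai, J. (1997). Estimation of a change point in multiple regression models. \emph{Review of Economics and Statistics}, 79, 551--563.
\item Banerjee, S., Castillo, I., and Villers, F. (2026). Multiple testing with the horseshoe. arXiv:2606.30375.
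\item Barta, J. (1937). Sur la vibration fondamentale d'une membrane. \emph{Comptes Rendus de l'Acad\'emie des Sciences}, 204, 472--473.
\item Casella, G., and Berger, R. L. (1987). Reconciling Bayesian and frequentist evidence in the one-sided testing problem. \emph{Journal of the American Statistical Association}, 82, 106--111.
\item Chib, S. (1998). Estimation and comparison of multiple change-point models. \emph{Journal of Econometrics}, 86, 221--241.
\item Davies, R. B. (1977). Hypothesis testing when a nuisance parameter is present only under the alternative. \emph{Biometrika}, 64, 247--254.
\item Eldan, R., and Lee, J. R. (2018). Regularization under diffusion and anticoncentration of the information content. \emph{Duke Mathematical Journal}, 167, 969--993.
\item Elliott, G., and M\"uller, U. K. (2014). Pre and post break parameter inference. \emph{Journal of Econometrics}, 180, 141--157.
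\item Gelman, A. (2006). Prior distributions for variance parameters in hierarchical models. \emph{Bayesian Analysis}, 1, 515--534.
\item Gelman, A., and Tuerlinckx, F. (2000). Type S error rates for classical and Bayesian single and multiple comparison procedures. \emph{Computational Statistics}, 15, 373--390.
\item Hansen, B. E. (1996). Inference when a nuisance parameter is not identified under the null hypothesis. \emph{Econometrica}, 64, 413--430.
\item Helffer, B., and Sj\"ostrand, J. (1994). On the correlation for Kac-like models in the convex case. \emph{Journal of Statistical Physics}, 74, 349--409.
\item Koop, G., and Potter, S. M. (2009). Prior elicitation in multiple change-point models. \emph{International Economic Review}, 50, 751--772.
\item M\"uller, U. K., and Norets, A. (2016). Coverage inducing priors in nonstandard inference problems. \emph{Journal of the American Statistical Association}, 111, 1233--1241.
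\item Shimizu, K. (2022). Asymptotic properties of Bayesian inference in linear regression with a structural break. arXiv:2201.07319.
\end{list}

\end{document}
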